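\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\bf Remark}
\newtheorem{defi}[theo]{\bf Definition}
\newcommand{\s}{\vspace{0.2cm}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\hip}{\mathbb{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Motions, Compact Quotients and Arithmeticity]{Holomorphic Motions,\\ Compact Quotients and Arithmeticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez-Diez and Reyes-Carocca described the holomorphic motions of the disk whose graphs uniformize algebraic families of Riemann surfaces, and showed that the graph detects the arithmeticity of a Kodaira fibration. Their description assumes a large group of fiber preserving automorphisms.

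We prove that for compact quotients no such assumption is needed. If the graph of a holomorphic motion has cocompact automorphism group and is not the bidisk, then it is such a graph in only finitely many ways, so that a finite index subgroup of its automorphisms preserves the fibers. We deduce that the compact surfaces uniformized by graphs of holomorphic motions are exactly the surfaces of general type with a non-singular foliation on a finite unramified cover. For all of them, quotients of the bidisk excepted, we give a criterion for arithmeticity in terms of the motion.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

By the work of Bers \cite{Bers} and Griffiths \cite{Gri}, an algebraic family of Riemann surfaces is uniformized by the graph of a holomorphic motion of the unit disk $\Delta$. Gonz\'alez-Diez and Reyes-Carocca \cite{GR2} identified the motions obtained in this way, and those coming from families defined over number fields. In their setting the covering group permutes the fibers of the graph from the outset.

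Here we start with an arbitrary holomorphic motion and an arbitrary compact quotient of its graph, with no relation assumed between the two. We show that, outside the bidisk, the relation is automatic (Theorem \ref{finite}). This allows us to describe all compact surfaces uniformized by such graphs (Theorems \ref{dichotomy} and \ref{foliation}) and to extend to them the arithmeticity criterion known for Kodaira fibrations (Theorem \ref{arith}).

\subsection{Graphs of holomorphic motions and their projections.}
A {\it holomorphic motion} of $E\subset\comp$ is a map $W:\Delta\times E\to\comp$ which is holomorphic in the first variable, injective in the second, and satisfies $W(0,z)=z$. By S{\l}odkowski's theorem \cite{Slo}, a motion of the unit circle extends to the disk. Its {\it graph} is the domain
$$\B_W=\{(t,W(t,z)):t,z\in\Delta\},$$
and we write $\pi:\B_W\to\Delta$ for the first coordinate. As in \cite{GR2}, $W$ is {\it trivial} if $\B_W$ is biholomorphic to the bidisk. The automorphisms of $\B_W$ that permute the fibers of $\pi$ form a group $\Aut_\pi(\B_W)$, whose action on the base gives an exact sequence
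$$1\longrightarrow K_W\longrightarrow\Aut_\pi(\B_W)\stackrel{\Theta}{\longrightarrow}\Gamma_W\longrightarrow1,\qquad\Gamma_W<\Aut(\Delta).$$

\begin{defi}
A {\it ruling} of a domain $\B$ is a pair $(\pi,\LL)$, where $\pi:\B\to\Delta$ is holomorphic and $\LL$ is a set of holomorphic sections of $\pi$, called {\it leaves}, whose images partition $\B$. We then call $\pi$ a {\it projection}. Two projections are {\it equivalent} if they differ by an automorphism of $\Delta$.
\end{defi}

Each realization of $\B$ as the graph of a holomorphic motion gives a ruling. Our main result is the following.

\begin{theo}\label{finite}
Let $W$ be a non-trivial holomorphic motion such that $\B_W/\Aut(\B_W)$ is compact. Then $\B_W$ has only finitely many projections up to equivalence. In particular, $\Aut_\pi(\B_W)$ has finite index in $\Aut(\B_W)$.
\end{theo}

The bidisk is a true exception. Replacing $\Delta$ by the upper half-plane $\hip$, each map $(\tau_1,\tau_2)\mapsto\tau_1+a\tau_2$ with $a>0$ is a projection of $\hip\times\hip$. Its leaves are $\tau\mapsto(x+y\tau,((1-y)\tau-x)/a)$, where $x\in\real$ and $0<y<1$.

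The closest earlier results concern discreteness of the automorphism group. This was studied by Shabat for universal covers of families (see \cite[Section 3]{GR2}), by Nadel \cite{Nad} for compact quotients, and recently by Kuai, Liu and Wu \cite{KLW} for quotients of finite volume. Gaussier and Seshadri \cite{GS} proved that $\B_W$ is never biholomorphic to a strongly pseudoconvex domain. These results do not produce fiber preserving automorphisms when none are given.

\subsection{Holomorphic motions and compact surfaces.}
According to \cite[Theorem 3]{GR2}, the universal covers of non-isotrivial algebraic families are the graphs of the non-trivial motions $W$ satisfying three conditions: $\Gamma_W$ is Fuchsian of finite type, so is $K_W$, and $W$ is equivariant under a finite index subgroup of $K_W$. When the graph covers a compact surface, it is enough to ask that $\Gamma_W$ not be dense.

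\begin{theo}\label{dichotomy}
Let $S$ be a compact complex surface whose universal cover is the graph of a non-trivial holomorphic motion $W$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $\Gamma_W$ is a cocompact Fuchsian group, and $\pi:\B_W\to\Delta$ is the universal cover of a Kodaira fibration $S'\to C$, where $S'$ is a finite unramified cover of $S$.
\item[(b)] $\Gamma_W$ is dense in $\Aut(\Delta)$, and $H^1(S,T_S)=0$.
\end{enumerate}
\end{theo}

Together with Brunella's classification \cite{Bru}, Theorem \ref{finite} also determines the exact range of Bers-Griffiths uniformization among compact surfaces.

\begin{theo}\label{foliation}
For a compact complex surface $S$ the following statements are equivalent:
\begin{enumerate}
\item[(a)] The universal cover of $S$ is isomorphic to the graph of a holomorphic motion of the disk.
\item[(b)] $S$ is of general type, and a finite unramified cover of $S$ carries a non-singular holomorphic foliation by curves.
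\end{enumerate}
\end{theo}

\subsection{Arithmetic complex surfaces.}
A variety is {\it arithmetic} if it can be defined over $\overline{\mathbb Q}$. When $\Gamma_W$ is Fuchsian, let $\mathcal O_W$ be the orbifold $\Delta/\Gamma_W$, viewed as a curve together with its cone points. For Kodaira fibrations the next theorem is due to Gonz\'alez-Diez and Reyes-Carocca \cite[Theorems 6 and 8]{GR2}.

\begin{theo}\label{arith}
Let $S$ be a compact complex surface whose universal cover is the graph of a non-trivial holomorphic motion $W$, and let $k\subset\comp$ be an algebraically closed field. The following statements are equivalent:
\begin{enumerate}
\item[(a)] $S$ can be defined over $k$.
\item[(b)] Either $\Gamma_W$ is dense, or $\mathcal O_W$ can be defined over $k$.
\end{enumerate}
\end{theo}

\begin{rema}
One would like Theorem \ref{finite} to hold for graphs with a quasiprojective quotient as well. We do not prove this, since the uniform estimate of Lemma \ref{gap} is not available near a cusp. Thus the results of \cite{GR2} on non-compact families are not contained in ours.
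\end{rema}

Section \ref{s2} contains the basic estimates for rulings. In Section \ref{s3} we show that infinitely many projections would produce an infinitesimal deformation of one of them. Such a deformation puts a flat structure on the fibers, which we study in Section \ref{s4}. There we borrow two ideas: rescaling by a cocompact group, as in Frankel \cite{Fra}, and contracting a saddle connection, as in the theory of Teichm\"uller curves \cite{Vee}. The theorems are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}.

\section{Rulings and the K\"ahler-Einstein Metric}\label{s2}

Until the end of Section \ref{s5}, $\B=\B_W$ is as in Theorem \ref{finite}. The constants implied by $\lesssim$ and $\asymp$ depend only on $\B$ unless the context fixes further data. On the base we use either a disk coordinate $t$ or a half-plane coordinate $\tau$, and we put $Y=\im\tau$. The Poincar\'e metric is $\omega$, and $\Delta_R$ is the closed hyperbolic disk of radius $R$ about $t=0$.

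The Beltrami coefficient $\mu_t$ of $W(t,\cdot)$ on $\Delta$ is holomorphic in $t$ \cite{BR}. Extend it by zero, and let $w^{\mu_t}(z)=z+O(1/z)$ solve the Beltrami equation. The map $(t,W(t,z))\mapsto(t,w^{\mu_t}(z))$ is holomorphic on fibers and, by \cite{AB}, on leaves. Hence it is a biholomorphism onto a bounded domain. By cocompactness $\B$ is complete hyperbolic, and in particular pseudoconvex. So it has a unique complete K\"ahler metric $\kappa$ with $\mathrm{Ric}\,\kappa=-\kappa$ \cite{MY}, which is comparable to the Kobayashi metric. Norms refer to $\kappa$ and $\omega$, and $D(x,r)$ is a ball for $\kappa$.

\begin{lemm}\label{rulings}
Let $(\pi_n,\LL_n)$ be rulings with $\pi_n(x_n)=0$, where $x_n$ lies in a compact set. A subsequence converges to a ruling $(\pi,\LL)$, in the sense that $\pi_n\to\pi$ and, whenever $y_n\to y$, the leaf of $\LL_n$ through $y_n$ tends to the leaf of $\LL$ through $y$.
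\end{lemm}

\begin{proof}
By normality we may assume that $\pi_n$ converges, and that so do the leaves through each point of a countable dense set $P$. By Hurwitz's theorem, limits of sections which are disjoint or equal are again disjoint or equal. Given $y$, let $\sigma_y$ be a limit of the sections obtained at points of $P$ tending to $y$. Any subsequential limit of the leaves through $y_n\to y$ meets $\sigma_y$, and hence equals it. For the same reason the sections $\sigma_y$ partition $\B$.
\end{proof}

We shall freely move a given point into a fixed compact set by an automorphism, and normalize $\pi$ there. Lemma \ref{rulings} then has the following consequences, all uniform in the ruling.

We have $|d\pi|\asymp1$. Each point is the center of coordinates $(t,w)$ with $t=\pi$, on a bidisk of fixed size, in which $\kappa$ is comparable to the Euclidean metric, its derivatives are bounded, and the leaves have bounded slope. The leaves identify $\B$ topologically with $\Delta\times\LL$, and $\LL$ with any fiber. Thus the fibers are disks, and their Poincar\'e metrics are comparable to $\kappa$. Finally, Harnack's inequality for $\log|w_1(t)-w_2(t)|$ gives a H\"older estimate: for small $u$, two leaves that are $u^{C_R}$-close over one point of $\Delta_R$ are $u$-close over all of it.

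The next lemma is the only place in the proof of Theorem \ref{finite} where we use that $\B$ is not the bidisk.

\begin{lemm}\label{gap}
\begin{enumerate}
\item[(a)] There is $M<1$ such that $\pi^*\omega\le M\kappa$ for every projection $\pi$.
\item[(b)] For each $\Lambda$ there is $R$ with the following property. If $\sigma$ is a holomorphic section of a projection over $\Delta_R$, and $V$ is a holomorphic vector field along $\sigma$ tangent to the fibers, then $\max_{\Delta_R}|V|\ge\Lambda|V(0)|$.
\end{enumerate}
\end{lemm}

\begin{proof}
As in the Schwarz lemma of \cite{Yau}, the function $e=|d\pi|^2$ satisfies the Bochner formula
$$\mathrm{tr}_\kappa\, i\partial\bar\partial e=|\nabla d\pi|^2-e+e^2.$$
By Lemma \ref{rulings} the supremum $M$ of $e$ over all points and projections is attained, so $M\le1$. If $M=1$, the strong maximum principle for $1-e$ gives $e\equiv1$ and $\nabla d\pi=0$ for some $\pi$. By de Rham's theorem $\B$ is then a product of two complete simply connected curves of curvature $-1$, which is excluded. This proves (a).

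The function $|V|/|d\pi|$ is the norm of the holomorphic section $d\sigma\wedge V$ of $\sigma^*K_\B^{-1}\otimes K_\Delta$. Hence, if $V\not\equiv0$,
$$i\partial\bar\partial\log(|V|^2/|d\pi|^2)\ge\sigma^*\kappa-\omega\ge(M^{-1}-1)\,\omega,$$
and (b) follows from Jensen's formula.
\end{proof}

Let $\g$ be the Lie algebra of $\Aut(\Delta)$. In a half-plane coordinate it consists of the real polynomials of degree at most two, viewed as vector fields. Let $\CC$ be the cone of holomorphic vector fields
$$\alpha-\bar\alpha t^2-tP(t),\qquad \alpha\in\comp,\quad\re P\ge0.$$
These are the generators of semigroups of self-maps of the disk (compare \cite{BP}). The cone is closed, $\CC+\g=\CC$, and $\CC\cap-\CC=\g$. A non-zero $v\in\CC$ is of Nevanlinna class, so it has finite non-zero nontangential limits almost everywhere. These point weakly inwards; that is, $\im v\ge0$ almost everywhere on $\real$ in a half-plane coordinate.

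\begin{lemm}\label{selfmaps}
Let $g$ and $g_n$ be holomorphic self-maps of $\Delta$.
\begin{enumerate}
\item[(a)] $|g(t)-t|\le C_R(|g(0)|+|g'(0)-1|)$ on $\Delta_R$.
\item[(b)] If $0<\eta_n\to0$ and $(g_n-id)/\eta_n\to v$ locally uniformly, then $v\in\CC$.
\end{enumerate}
\end{lemm}

\begin{proof}
Write $g(t)=A(t\psi(t))$, where $A(t)=(t+g(0))/(1+\overline{g(0)}t)$ and $|\psi|\le1$. Then $\re(1-\psi)\ge0$, so $|1-\psi|\le C_R|1-\psi(0)|$ on $\Delta_R$. Both statements follow.
\end{proof}

\section{Pairs of Projections and Infinitesimal Deformations}\label{s3}

Let $\pi,\pi'$ be inequivalent projections. Put $j=d\pi\wedge d\pi'$, and let $Z$ be its zero set.

\begin{lemm}\label{tangency}
Let $\sigma$ be the leaf through $x$ of a ruling $(\pi,\LL)$. The hyperbolic derivative of $\pi'\sigma$ at $\pi(x)$ is at least $1-C|j(x)|$. Moreover $j\not\equiv0$, and $Z$ is a union of leaves of $\LL$.
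\end{lemm}

\begin{proof}
Let $u,u'$ be tangent at $x$ to leaves for $\pi,\pi'$, with $|d\pi(u)|=|d\pi'(u')|=1$. They have bounded norm, and $|d\pi(u')|\le1$ by Schwarz's lemma. Hence $|j(u,u')|\ge1-|d\pi'(u)|$, which is the first assertion. In particular, for $x\in Z$ the map $A_x=\pi'\sigma$ is an automorphism. If $j\equiv0$, then $\pi'$ is a function of $\pi$, and so is equivalent to it.

Let $Z_0$ be an irreducible component of $Z$. At its points $d\pi'=\beta\,d\pi$, with $\beta$ holomorphic on $Z_0$, and the $1$-jet of $A_x$ at $\pi(x)$ is $(\pi'(x),\beta(x))$. If $\pi$ is constant on $Z_0$, so are $\pi'$, $|\beta|$ and hence $\beta$. Otherwise $\pi'=G(\pi)$ near a general point of $Z_0$, with $G'=\beta$. Then $G$ is a local isometry, and $A_x=G$. In both cases $A_x$ is a constant $A$ on $Z_0$. The leaves meeting $Z_0$ therefore lie in the curve $\{\pi'=A\pi\}$, so there are only countably many. They form a connected subset of $\LL$, so there is only one.
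\end{proof}

\begin{prop}\label{harnack}
There are constants $C_R$, independent of $\pi$, $\pi'$ and $x$, such that
\begin{equation}\label{doubling}
\sup_{D(x,R)}|j|\le C_R\sup_{D(x,1)}|j|.
\end{equation}
\end{prop}

\begin{proof}
Fix a ruling $(\pi,\LL)$.

\s

(1) Normalize $\pi(y)=\pi'(y)=0$, and suppose that $|j|\le\eta$ on $D(y,u)$, with $u$ small. We show that $|j|\le u^{-C_R}\eta$ on the part over $\Delta_R$ of the leaf through $y$.

After rotating $\pi'$, Lemmas \ref{tangency} and \ref{selfmaps} give $\pi'-\pi=O(\eta)$ on that leaf near $y$. Integrating along fibers, the same holds on a ball about $y$ of radius $\asymp u$. By Cauchy's estimate and Lemma \ref{selfmaps}, $|\pi'-\pi|\le C_R\eta/u$ over $\Delta_R$ on each leaf through a smaller such ball. By the H\"older estimate these leaves cover, in each fiber over $\Delta_R$, a disk of radius $u^{C_R}$ about the leaf through $y$. Cauchy's estimate in these disks gives the assertion.

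\s

(2) Put $H=\log(C_0/|j|)\ge1$ and $\rho=\min(r_0,\mathrm{dist}(\cdot,Z))$, for a large constant $C_0$ and a small constant $r_0$. Since $Z$ consists of leaves, $\rho$ changes by a bounded factor if distance is measured in the fiber. Off $Z$, the function $H$ is locally pluriharmonic up to a term of bounded $C^1$ norm. Hence $H\asymp H(x)$ on $D(x,\rho(x)/2)$, and
$$Q:=\rho^{3/2}|\nabla H|\lesssim H.$$

{\bf Claim.} There is a constant $Q_0$ such that, if $Q(x)\ge Q_0$, some point $x'$ satisfies $Q(x')\ge Q(x)$ and $Q(x')/H(x')\ge2Q(x)/H(x)$.

\s

We choose first a large $\Lambda$, then $R$ as in Lemma \ref{gap}, and $Q_0$ last. Let $y$ maximize $(\rho(x)/2-d(x,y))^{3/2}|\nabla H(y)|$ on $D(x,\rho(x)/2)$. Put
$$2r=\rho(x)/2-d(x,y),\qquad N=|\nabla H(y)|,\qquad L=rN.$$
Then $|\nabla H|\le3N$ on $D(y,r)$, and $r^{1/2}L\ge Q(x)/8$. So $L$ is large and $N\le L^3$.

Normalize at $y$, and write $j=J\,dz_1\wedge dz_2$ in the coordinates of $\comp^2$. Continue a branch $\ell$ of $\log J$ along the leaves through a small disk about $y$ in its fiber. Over $\Delta_{R+1}$ the function $H+\re\ell$ has $C^1$ norm at most $C_R$. By (1) with $u=1/N$, and then by the Borel-Carath\'eodory inequality, $\ell$ varies by at most $C_R\log L$ along each of these leaves over $\Delta_R$.

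In particular, the derivative of $\ell$ at $y$ along the fiber has size $\asymp N$. So there are a uniform $c_1>0$ and a disk $U$ about $y$ in the fiber, of radius $\asymp r$, such that $\ell$ is injective on $\overline U$ and $|\ell-\ell(y)|\ge2c_1L$ on $\partial U$. We may assume that $C_R\log L<c_1L$. By the argument principle, $\ell$ takes each value $\ell(y)+c_1L\zeta$, $\zeta\in\Delta$, exactly once on the transport of $U$ to any fiber over $\Delta_R$. This defines an injective holomorphic map
$$f:\Delta_R\times\Delta\to\B\setminus Z,\qquad\pi f(t,\zeta)=t,\quad\ell f(t,\zeta)=\ell(y)+c_1L\zeta.$$

Let $V=\partial_\zeta f(\cdot,0)$, so that $|V(0)|\asymp r$. By Lemma \ref{gap} and Schwarz's lemma there is $t$ for which $r'=|V(t)|$ satisfies $\Lambda r\lesssim r'\lesssim1$. Put $x'=f(t,0)$. Koebe's theorem gives $\rho(x')\gtrsim r'$, and $|\nabla H(x')|\gtrsim L/r'$. Therefore
$$Q(x')\gtrsim (r')^{1/2}L\gtrsim\Lambda^{1/2}Q(x),\qquad H(x')\le H(y)+C_R\lesssim H(x),$$
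where the last step uses $H(x)\gtrsim Q_0$. The implied constants do not depend on $\Lambda$, so the claim follows.

Since $Q/H$ is bounded, iterating the claim shows that $Q<Q_0$ everywhere.

\s

(3) Let $n(x,r)$ count the zeros of $j$, with multiplicity, in the Poincar\'e disk of radius $r$ about $x$ in its fiber. Average the argument principle over the circles of radius between $1$ and $2$, and use (2). This gives
$$n(x,1)\lesssim1+\int\rho^{-3/2}\,dA\lesssim1+n(x,3)^{3/4},$$
the integral being taken over the disk of radius $2$. For the second inequality, split the integral at $\rho=(1+n(x,3))^{-1/2}$.

Let $\nu_k$ be the maximum of $1+n(\cdot,1)$ within distance $3k$ of a given point of the fiber. Then $\nu_k\le C\nu_{k+1}^{3/4}$. The zeros are the critical points of a bounded holomorphic function on a disk, so $\log\nu_k=O(k)$ by Jensen's formula. Iteration yields $\nu_0\le C^4$. Thus a ball of given radius meets a uniformly bounded number of leaves of $Z$.

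\s

(4) Suppose that \eqref{doubling} fails along a sequence, and normalize at the centers. By (3) we may assume that $Z_n$ converges to a locally finite union $Z_\infty$ of leaves of the limit ruling. Choose $x_1\notin Z_\infty$. By (2), $J_n/J_n(x_1)$ is locally bounded on the connected set $\B\setminus Z_\infty$, and hence on $\B$ by the maximum principle in the fibers. A subsequence converges to a non-zero holomorphic function, which is a contradiction.
\end{proof}

\begin{defi}
A {\it deformation} is a ruling $(\pi,\LL)$ together with a holomorphic section $h$ of $\pi^*T\Delta$ such that:
\begin{enumerate}
\item[(a)] $q_\sigma:=h\circ\sigma$ belongs to $\g$ for every $\sigma\in\LL$.
\item[(b)] $d\pi\wedge dh\not\equiv0$, and its zero set is a union of leaves, called {\it critical}.
\item[(c)] $d\pi\wedge dh$ satisfies \eqref{doubling}, with the same constants.
\end{enumerate}
Its {\it scale} is the function $s(x)=\sup_{D(x,1)}|d\pi\wedge dh|$.
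\end{defi}

\begin{prop}\label{exists}
If $\B$ has infinitely many inequivalent projections, there are a deformation $(\pi,\LL,h)$, projections $\pi_n$ inequivalent to $\pi$, and numbers $0<\varepsilon_n\to0$ such that $(\pi_n-\pi)/\varepsilon_n\to h$ locally uniformly.
\end{prop}

\begin{proof}
By Lemma \ref{rulings} there are rulings $(\pi_n,\LL_n)\to(\pi,\LL)$ with $\pi_n$ inequivalent to $\pi$. Fix $\sigma_0\in\LL$. Composing $\pi_n$ with automorphisms tending to the identity, assume that $\pi_n\sigma_0$ fixes $0$ and has positive derivative there. Let $\varepsilon_n$ be the supremum of $|d\pi\wedge d\pi_n|$ on $D(\sigma_0(0),1)$, and put $h_n=(\pi_n-\pi)/\varepsilon_n$.

By Lemmas \ref{tangency} and \ref{selfmaps}, $h_n$ is locally bounded on $\sigma_0$. By Proposition \ref{harnack} its derivative along the fibers is locally bounded on $\B$. So a subsequence converges to some $h$ satisfying (c) and, by Lemma \ref{tangency} and Hurwitz's theorem, (b).

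Let $\sigma\in\LL$. Since $\pi_n\sigma=id+\varepsilon_nh_n\sigma$, we have $h\sigma\in\CC$. On the other hand $\sigma=\lim\sigma_n$ with $\sigma_n\in\LL_n$, and $\pi\sigma_n=id-\varepsilon_nh_n\sigma_n$. Hence $-h\sigma\in\CC$ too, which proves (a).
\end{proof}

\section{The Flat Geometry of a Deformation}\label{s4}

The class of deformations is preserved by $\Aut(\B)$, by changes of coordinate in the base, by multiplying $h$ by a non-zero real number, and by subtracting $q(\pi)$ with $q\in\g$. It is also compact, in the following sense. Suppose that $\pi_n(x_n)=i$, that $s_n(x_n)$ stays between positive constants, and that the polynomial $q$ of the leaf through $x_n$ is bounded. Once $x_n$ is moved into a compact set, a subsequence converges to a deformation. This follows from Lemma \ref{rulings}, condition (c), and integration along fibers. All limits of deformations below are taken in this way.

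We write the polynomial of a leaf as $q=a\tau^2+b\tau+c$ and put $\varphi=a+c$. Then $q(i)=c-a+ib$ and $b^2-4ac=|q(i)|^2-\varphi^2$. Thus a non-zero $q$ has no zero in $\hip$ exactly when $|\varphi|\le|q(i)|$. The change of coordinate $\tau\mapsto\tau/\varepsilon$, which we call the {\it $\varepsilon$-zoom}, acts by
$$(a,b,c)\mapsto(\varepsilon a,\,b,\,c/\varepsilon).$$

The function $h$ is non-constant on each fiber. Its local degree there is constant along each leaf, and we call it the {\it multiplicity} of the leaf. An open subset of $\comp$ {\it lifts} to a fiber if it carries a holomorphic inverse branch of $h$. The {\it size} of a path $\gamma$ in a fiber is $\mathrm{diam}\,h(\gamma)/Y$. At a point $x$ of multiplicity $m$, the function $z=(h-h(x))^{1/m}$ is a local coordinate on the fiber. Let $\lambda(x)$ be the supremum of the numbers $r$ such that its inverse extends holomorphically to $\{|z|^m<rY\}$.

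\begin{lemm}\label{scale}
\begin{enumerate}
\item[(a)] The number of critical leaves meeting a unit ball is bounded, and so are their multiplicities.
\item[(b)] For each $\eta>0$ there is $c_\eta>0$ such that a path from $x$ in its fiber of size at most $c_\eta s(x)$ stays in $D(x,\eta)$. Hence a path of size $d$ from $x$ to $y$ gives $s(x)\lesssim s(y)+d$, and one of size $d$ from $x$ to infinity gives $s(x)\lesssim d$.
\item[(c)] $\lambda\lesssim s$.
\item[(d)] On a convex set that lifts to the fiber over $i$, $\varphi$ is a $1$-Lipschitz function of $h$.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (a) follows from compactness. If the first assertion of (b) failed, a limit deformation would be constant on a non-trivial continuum in a fiber. The other assertions follow, because $s$ has comparable values on a unit ball. Part (c) follows from (a) and Schwarz's lemma applied to the inverse of $z$.

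For (d), let $\sigma'$ tend to a non-critical leaf $\sigma$. The zeros of $q_{\sigma'}-q_\sigma$ leave every compact subset of $\hip$, so no limit of the normalized differences vanishes in $\hip$. Hence $\varphi$ has pointwise Lipschitz constant at most $1$ everywhere on the convex set.
\end{proof}

\begin{prop}\label{disks}
If a disk of radius $dY$ lifts to a fiber, then $s\gtrsim d$ at every point of the lift. Consequently the inverse branch extends continuously to the closed disk.
\end{prop}

\begin{proof}
The second assertion follows from the first and Lemma \ref{scale}(b). If the first fails, take a limit at points where $s=1$ and $d\to\infty$. By Lemma \ref{scale}(b) the inverse branches converge, so a half-plane lifts in the limit. We may assume that it is $\{\im\zeta>0\}$, in the fiber over $i$. By Lemma \ref{scale}(d) the polynomial $q_\zeta$ of the leaf through the lift of $\zeta$ extends to $\im\zeta\ge0$. We arrange that $q_0=0$.

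At the lift of $\zeta$ we have $\im\zeta\lesssim s\lesssim|\zeta|+\mathrm{const}$. Replace $h$ by $h/n$ and take a limit at the lifts of $in$. Now $s\lesssim|\zeta|$, so the following holds:
\begin{itemize}
\item[$(*)$] $\{\im\zeta>0\}$ lifts over $i$, $q_0=0$, and the lift tends to infinity as $\zeta\to0$.
\end{itemize}
Conversely $(*)$ implies $\im\zeta\lesssim s\lesssim|\zeta|$. So $(*)$ passes to limits taken at the lift of $i$.

By Lemma \ref{scale}(d), both $c$ and $-a$ are non-decreasing on horizontal lines. Thus $\zeta\mapsto c/\varepsilon-\varepsilon a+ib$ is a homeomorphism of the closed half-plane, and $(*)$ is preserved by zooms. It is also preserved by $\tau\mapsto-1/\tau$ followed by $h\mapsto-h$, which exchanges $c$ and $-a$. So we may assume that $c\not\equiv0$ on the positive real axis. In a limit of $\varepsilon$-zooms with $\varepsilon\to0$, we then have $a=0$ on that axis. On the negative axis $b=0$ and $a\ge0$. Therefore
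$$\im q_\zeta(\tau)\le0\qquad\text{for }\zeta\in\real,\ \re\tau\le0.$$

By Lemma \ref{scale}(d) again, $(\pi,h)$ maps the union of the leaves through the lifted half-plane biholomorphically onto an open subset of $\hip\times\comp$. The boundary of this set lies in the graphs of the $q_\zeta$ with $\zeta$ real. So it contains $\{\re\tau\le0\}\times\{\im\zeta>0\}$. Let $f$ be the inverse map, and put $V=\partial_\zeta f(\cdot,i)$. Schwarz's lemma gives $|V|\lesssim1$. The segment from $\zeta=i$ to $0$ gives a path to infinity of size $1/Y$, so $|V|\gtrsim1/(sY)\gtrsim1$. The quadrant contains arbitrarily large hyperbolic disks, and this contradicts Lemma \ref{gap}(b).
\end{proof}

Fix a leaf $p$ of multiplicity $m$, and normalize $q_p=0$. For $\xi\in\partial\hip$ and $r\ge0$, let $K(\xi,r)$ be the connected component of $p$ in
$$E(\xi,r)=\{\sigma\in\LL:q_\sigma(\xi)=0,\ |q_\sigma'(\xi)|\le r\}.$$
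These conditions do not depend on the coordinate. We call $(\xi,r)$ {\it admissible} if $K(\xi,r)$ is compact and contains no critical leaf other than $p$.

A compact component of $E(\xi,r)$ has arbitrarily small relatively compact neighborhoods whose boundaries miss $E(\xi,r)$. Hence compactness of $K(\xi,r)$, and admissibility, are open conditions on $(\xi,r)$.

\begin{prop}\label{cone}
For every leaf $p$ of every deformation, some $(\xi,0)$ is admissible.
\end{prop}

\begin{proof}
(1) For $\theta\in\real/2\pi m\mathbb Z$, let $\gamma_\theta$ be the maximal lift from $p$, to the fiber over $i$, of the ray of argument $\theta$ that meets no further critical point. In this fiber $K(\xi,0)$ lies in the preimage of the line $\real(i-\xi)^2$. If it contains another critical leaf, it contains one at the end of some $\gamma_\theta$, whose polynomial is non-zero with double root $\xi$. This happens for only countably many $\xi$. So, by openness, it suffices to find one $\xi$ with $K(\xi,0)$ compact.

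Suppose that $K(\xi,0)$ is non-compact for all $\xi$. This property passes to limits, as one sees by taking Hausdorff limits of subcontinua that join $p$ to large circles in the fiber. Among all deformations and leaves having it, choose one with $m$ maximal.

For all but countably many $\xi$, the set $K(\xi,0)$ contains an entire $\gamma_\theta$. So the closed set of those $\theta$ for which $b^2=4ac$ all along $\gamma_\theta$ maps onto $\real/\pi\mathbb Z$. By Baire's theorem it contains an open interval. Shrinking the interval and changing the sign of $h$ if necessary, the leaves on these rays have polynomials
$$q=(x+y\tau)^2,\qquad(x,y)\in\Omega,$$
where $\Omega$ is an open star-shaped subset of a sector of $\real^2$ of angle less than $\pi$. The image of $\Omega$ under $(x,y)\mapsto(x+y\tau)^2$ lifts to the fiber over $\tau$. Each ray of $\Omega$ ends at a critical leaf or goes to infinity in $\LL$.

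\s

(2) Choose $\tau$ so that the image of the sector has angle greater than $\pi$. Consider the disks through $0$ centered on its bisector. The small ones lie in the image of $\Omega$, and by Proposition \ref{disks} the large ones do not. By the same proposition, the largest one that does has a critical leaf $p'\ne p$ on its boundary, at the end of a ray of $\Omega$. Change the coordinate $\tau$ so that $p'$ corresponds to $(x,y)=(0,1)$.

Over $i\varepsilon$ the segment from $p$ to $p'$ has size $\varepsilon$. It follows that
\begin{equation}\label{small}
s(p(i\varepsilon))=O(\varepsilon)\qquad(\varepsilon\to0).
\end{equation}
Otherwise, by Lemma \ref{scale}(b), the two leaves would merge in a limit, producing a leaf with the same property and multiplicity greater than $m$.

Let $L\ge1$ be the supremum of the numbers $y_0$ such that $\Omega$ contains a triangle $\{0<x<\eta y,\ 0<y<y_0\}$ for some $\eta>0$.

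\s

(3) Suppose that $L=\infty$. Over $i\varepsilon$ we have $h/\varepsilon^2=(x/\varepsilon+iy)^2$. For small $\varepsilon$, these values cover any given compact subset of the upper half-plane. So, for any $\Lambda$, a disk of radius $\Lambda\varepsilon^2$ containing $i\varepsilon^2$ lifts. At the lift of $i\varepsilon^2$, Proposition \ref{disks} gives $s\gtrsim\Lambda\varepsilon$. But \eqref{small} and Lemma \ref{scale}(b) give $s=O(\varepsilon)$ there, independently of $\Lambda$. This is a contradiction.

\s

(4) Suppose that $L<\infty$. By Proposition \ref{disks} and the local normal form of $h$, the lift of $\Omega\cap\{x>0\}$ extends continuously to the segment $\{x=0,\ 0<y<L\}$. The resulting path tends to infinity as $y\to L$. Indeed, if it had an accumulation point it would converge. The inverse branch would then extend to the right half of a disk about $(0,L)$, and maximality of the rays would put a taller triangle in $\Omega$.

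Given a small $\delta>0$, the set $\Omega$ contains a rectangle $(0,\eta)\times(L/2,L-\delta)$. Inscribe in it an ellipse tangent to all four sides and passing through $o=(0,L-2\delta)$. Its vertical chord through the center has length $\asymp\sqrt\delta$. Choose $\tau$ so that $w=x+y\tau$ maps the ellipse onto a round disk. The radius is $\asymp\sqrt\delta\,|\tau|$, while $|w(o)|\asymp|\tau|$. So $h=w^2$ is nearly affine on this disk, and its image contains a disk of radius $\gtrsim\sqrt\delta\,|\tau|^2$ with $h(o)$ on the boundary.

By Proposition \ref{disks}, $s\gtrsim\sqrt\delta\,|\tau|^2/Y$ at the lift of $o$. But the segment from $o$ to $(0,L)$ gives a path to infinity of size $\lesssim\delta|\tau|^2/Y$. The constants do not depend on $\delta$, so this contradicts Lemma \ref{scale}(b).
\end{proof}

\begin{lemm}\label{zoom}
Let $(0,r)$ be admissible, with $r>0$, and fix $T>0$ and a compact set of values of $\tau$. After the $\varepsilon$-zoom with $\varepsilon$ small, the inverse of $z=h^{1/m}$ at $p(\tau)$ extends to
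$$\{|\re z^m|<T,\ |\im z^m|<rY\}.$$
The leaves it reaches lie in a compact subset of $\LL$ independent of $\varepsilon$.
\end{lemm}

\begin{proof}
Take a relatively compact neighborhood $U$ of $K(0,r)$ which contains no other critical leaf and whose boundary misses $E(0,r)$. For some $\eta>0$, each leaf of $\partial U$ has $|c|\ge\eta$ or $|b|\ge r+\eta$. After the zoom $h=c/\varepsilon+b\tau+O(\varepsilon)$, so $h(\partial U)$ misses the rectangle $\{|\re h|<T,\ |\im h|<rY\}$. The component of its preimage containing $p$ therefore lies in $U$, maps properly, and is branched only at $p$.
\end{proof}

\begin{prop}\label{strip}
If $(\xi,0)$ is admissible, there is no finite $L$ such that $\limsup\lambda(p(\tau))\le L$ in every Stolz angle at $\xi$.
\end{prop}

\begin{proof}
Suppose that there is such an $L$. We begin by comparing $\lambda$ with the scale.

\s

{\bf Claim.} Let $p_n$ be leaves of deformations, with $q_{p_n}=0$, and let $r>0$. If $r\le\lambda_n(p_n(\tau))\le L+o(1)$ on each compact subset of $\hip$ for large $n$, then $s_n(p_n(i))$ stays between positive constants.

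\s

The lower bound is Lemma \ref{scale}(c). Suppose that $s_n(p_n(i))\to\infty$, and fix $\tau$. By Lemma \ref{scale}(b), the component of $p_n(\tau)$ in $\{|h_n|<2LY\}$ shrinks to a point. So it contains a critical leaf with $|q(\tau)|=\lambda_n(p_n(\tau))Y$, and for large $n$ this leaf meets $D(p_n(i),1)$.

There are boundedly many critical leaves meeting that ball. After passing to a subsequence, the polynomial of each one either converges, or tends to infinity outside a finite subset of $\hip$. Hence there are finitely many $q\in\g$ such that, for all but finitely many $\tau$, one of them satisfies $r\le|q(\tau)|/Y\le L$. This is impossible near a real point which is not a root of any of the non-zero ones. The claim is proved.

\s

Say that a leaf $p$ of multiplicity $m$, with $q_p=0$, has {\it width} $r$ if the inverse of $h^{1/m}$ at $p(i)$ extends to $\{|\im z^m|<r\}$ and all leaves it reaches have $a=0$. Since $h=c+b\tau$ on these leaves, the same then holds over each $\tau$, with $rY$ in place of $r$. In particular $\lambda\ge r$ along $p$. Let $\mathcal F$ be the class of deformations with a leaf of multiplicity $m$ and positive width along which $\lambda\le L$.

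Translate $\xi$ to $0$, and take $r>0$ with $(0,r)$ admissible. By Lemma \ref{zoom} and the claim, the $\varepsilon$-zooms have a limit as $\varepsilon\to0$. The inverses of $h^{1/m}$ converge, so the multiplicity remains $m$. The bound $\lambda\le L$ then persists by the argument principle. Finally $\varepsilon a\to0$ on compact sets of leaves. So the limit belongs to $\mathcal F$ and has width $r$.

By the same argument, the supremum $r_*\le L$ of the widths in $\mathcal F$ is attained. In an extremal member, the inverse of $h^{1/m}$ extends continuously to the $2m$ boundary curves $|\im z^m|=r_*$, by Proposition \ref{disks}. Given $\xi'\in\real$, consider the $2m$ segments from $p$ on which $q=b(\tau-\xi')$ and $|b|\le r_*$. For all but countably many $\xi'$ their endpoints are not critical. Over $\xi'+i$ we have $\im h=q'(\xi')$. So, near each endpoint, the condition $|q'(\xi')|\le r_*$ defines exactly the closed lifted strip.

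It follows that $K(\xi',r_*)$ is the union of these segments. Thus $(\xi',r_*)$ is admissible, and so is $(\xi',r)$ for some $r>r_*$. Zooming at $\xi'$ gives a member of $\mathcal F$ of width $r$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{finite}}\label{s5}

Suppose that there are infinitely many inequivalent projections, and take $h=\lim(\pi_n-\pi)/\varepsilon_n$ as in Proposition \ref{exists}. The largest disk that lifts about a non-critical point has finite radius. By Proposition \ref{disks} it has a critical point on its boundary. So there is a leaf $p$ of multiplicity $m\ge2$.

Composing $\pi_n$ with automorphisms tending to the identity, we arrange that $q_p=0$. Then $\tau$ and $z=h^{1/m}$ are coordinates near $p$, and
$$\pi_n=\tau+\varepsilon_n(z^m+o(1)).$$
Over $i$, the function $\partial_z\pi_n$ has $m-1$ zeros near $z=0$. Let $r_n\to0$ be their largest modulus. By Lemma \ref{tangency}, the zeros near $p$ in the other fibers lie on the leaves through these points, with the same multiplicities. By Proposition \ref{cone}, $(\xi,0)$ is admissible for all $\xi$ in an interval. We distinguish two cases.

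\s

(1) ({\bf $r_n=0$ for some large $n$})

Here $A=\pi_np$ is an automorphism, by Lemma \ref{tangency}, and
$$A^{-1}\pi_n=\tau+\alpha(\tau)z^m+O(z^{m+1}),\qquad\alpha\not\equiv0.$$
Restrict this map to leaves $\sigma\to p$ for which $q_\sigma/\|q_\sigma\|$ converges to some $q$. Lemma \ref{selfmaps} gives $\alpha q\in\CC$. So $\alpha$ has a finite non-zero nontangential limit at almost every $\xi$.

On the other hand, $A^{-1}\pi_n$ maps the disk $|z|^m<\lambda(p(\tau))Y$ into $\hip$ and sends its center to $\tau$. Cauchy's estimate, after a Cayley transform, gives $|\alpha(\tau)|\,\lambda(p(\tau))\le2$. This contradicts Proposition \ref{strip}.

\s

(2) ({\bf $r_n>0$ for all large $n$})

Choose the coordinate so that $(0,0)$ is admissible. By Lemma \ref{zoom}, after a zoom we may assume that $z$ is a coordinate on a closed disk $U=\{|z|^m\le r\}$ in the fiber over $i$. We may also assume that $K(0,0)$ misses $\partial U$, since the zoom makes $h=O(\varepsilon)$ on $K(0,0)$. For $0<\gamma\le1$ put
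$$u_\gamma(\tau)=(\gamma-(1-\gamma)\tau^2)^{1/m},\qquad u_\gamma(i)=1.$$

{\bf Claim.} There is $\delta>0$ such that, for each $l\in\mathbb Z/2m\mathbb Z$ and each small $x>0$, the map $\pi$ has a holomorphic section over $\hip$ given near $p$ by $z=e^{i\pi l/m}x^{1/m}u_\gamma(\tau)$, for some $\gamma\in[\delta,1]$.

\s

We measure angles in $U$ by $\arg h\in\real/2\pi m\mathbb Z$. By Lemma \ref{scale}(d), $\varphi$ satisfies the Lipschitz inequality between any two points at angle at most $\pi$. In particular the leaves through $U$ other than $p$ have zero-free polynomials. So $z=q^{1/m}$ continues along each of them.

Suppose that $q,\tilde q\in\g$ have no zero in $\hip$, and that $q-\tilde q$ has one. Then $q/\tilde q$ takes no negative value. To see this, we may assume that $q-\tilde q$ is a positive definite form. A convex combination of $q$ and $\tilde q$ vanishing in $\hip$ would be definite or zero. This would make $q$ positive definite or $\tilde q$ negative definite, which is excluded.

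Consequently, if branches of $q^{1/m}$ and $\tilde q^{1/m}$ agree somewhere, then their values at $i$ are at angle less than $\pi$. With the Lipschitz inequality, this shows that $(\tau,z)$ is injective on the union of the leaves through $U$. The boundary of the image consists of the graphs coming from $\partial U$.

Let $l$ be even, so that $h=x$ at the point $z_0=e^{i\pi l/m}x^{1/m}$. Put
$$\varphi_x=\min\Big(x,\ \min_{\tilde q}\big(\varphi(\tilde q)+|\tilde q(i)-x|\big)\Big),$$
where $\tilde q$ runs over the leaves through $\partial U$ at angle at most $\pi$ from $z_0$. The number $\varphi_x$ is at least the value of $\varphi$ at $z_0$. Hence $|\varphi_x|\le x$, and $|\varphi_x-\varphi(\tilde q)|\le|x-\tilde q(i)|$ for these $\tilde q$.

Let $q\in\g$ be defined by $q(i)=x$ and $\varphi(q)=\varphi_x$. It is zero-free. By the preceding paragraphs, the branch of $q^{1/m}$ through $z_0$ meets none of the boundary graphs. So it defines a section of $\pi$ over $\hip$. We have $q=xu_\gamma^m$, where $\gamma=(x+\varphi_x)/2x$.

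It remains to bound $\gamma$ from below. Writing $\tilde q(i)=re^{i\theta}$ with $|\theta|\le\pi$, we have
$$\varphi(\tilde q)+|\tilde q(i)-x|\ge(\varphi(\tilde q)+r)-x\cos\theta.$$
The term $\varphi(\tilde q)+r$ is continuous and non-negative. It is positive at $\theta=0$. Otherwise $\varphi=-h$ along that whole radius, which would then lie in $K(0,0)$. Hence $\varphi_x\ge(2\delta-1)x$ for some $\delta>0$ and all small $x$. For odd $l$ we apply the same construction to $-h$. This proves the claim.

\s

Write the zeros of $\partial_z\pi_n$ near $p$ as $z=r_n\zeta_{n,\nu}(\tau)$, $1\le\nu<m$. Each $\zeta_{n,\nu}^m$ is an element of $\g$ with $|\varphi|\le|\zeta_{n,\nu}(i)|^m\le1$. So we may assume that $\zeta_{n,\nu}\to\zeta_\nu$, with $\max_\nu|\zeta_\nu(i)|=1$. On the leaf $z=r_n\zeta_{n,1}$ the map $\pi_n$ is an automorphism $A_n(\tau)$, and $A_n\to id$. Integrating
$$\partial_z\pi_n=\varepsilon_n(m+o(1))\prod_\nu(z-r_n\zeta_{n,\nu})$$
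from that leaf, we obtain, locally uniformly on $\hip\times\comp$,
$$A_n^{-1}\pi_n(\tau,r_n\zeta)=\tau+\varepsilon_nr_n^m\big(P(\tau,\zeta)+o(1)\big),\qquad P=\zeta^m+\sum_{k<m}\beta_k(\tau)\zeta^k.$$
The polynomial $P(i,\cdot)$ has a critical point of modulus $1$. So the largest $k$ with $\beta_k\not\equiv0$ exists and satisfies $0<k<m$.

Fix $l$ and $X>0$, and restrict $A_n^{-1}\pi_n$ to the section of the claim with $x=r_n^mX$. By Lemma \ref{selfmaps},
$$P(\tau,e^{i\pi l/m}X^{1/m}u_\gamma)\in\CC\quad\text{for some }\gamma\in[\delta,1].$$
The leading term $\pm Xu_\gamma^m$ belongs to $\g$. Subtract it, divide by $X^{k/m}$, and let $X\to\infty$. We find $\gamma_l\in[\delta,1]$ such that
$$e^{i\pi lk/m}\,\beta_k\,u_{\gamma_l}^k\in\CC.$$

Each $u_{\gamma_l}$ is positive on a real interval about $0$. So, at almost every real point near $0$, the function $\beta_k$ has a boundary value $\beta\ne0$ with $\im(e^{i\pi lk/m}\beta)\ge0$ for all $l$. These $2m$ numbers add up to zero, so they all vanish. Taking $l=0$ and $l=1$ shows that $e^{i\pi k/m}$ is real, which contradicts $0<k<m$.

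\s

Both cases are impossible, so there are finitely many classes of projections. The group $\Aut(\B)$ permutes them, and $\Aut_\pi(\B)$ is the stabilizer of the class of $\pi$. This completes the proof.

\section{Proof of Theorems \ref{dichotomy} and \ref{arith}}\label{s6}

Write $S=\B_W/\mathbb G$. The metric $\kappa$ descends to $S$, so $K_S$ is ample. By Theorem \ref{finite}, $\mathbb G'=\mathbb G\cap\Aut_\pi(\B_W)$ has finite index in $\mathbb G$. Put $S'=\B_W/\mathbb G'$ and $\Gamma=\Theta(\mathbb G')$.

Nadel \cite{Nad} proved that the universal cover of a compact surface with ample canonical bundle is the ball, is the bidisk, or has a discrete automorphism group containing the covering group with finite index. The automorphism group of the ball is connected and preserves no line field, so Theorem \ref{finite} excludes the ball. Hence $\Gamma$ has finite index in $\Gamma_W$.

\s

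{\bf Claim.} $\Gamma$ is discrete or dense.

\s

Otherwise $\Gamma$ normalizes a proper non-zero subalgebra of $\g$. It then preserves a point of $\hip$, a geodesic or a boundary point. Since $\Gamma$ acts cocompactly, it fixes a boundary point, which we take to be $\infty$. Then $\omega$ has the invariant primitive $d(\re\tau)/Y$, up to a constant factor. So $\pi^*\omega$ is exact on $S'$, contrary to $\int_{S'}\pi^*\omega\wedge\kappa>0$.

\s

(1) ({\bf The discrete case})

The groups $\Gamma$ and $\Gamma_W$ are cocompact Fuchsian groups. Passing to a finite index subgroup of $\mathbb G'$, assume that $\Gamma$ is torsion free. Then $\pi$ induces a holomorphic submersion $S'\to C=\Delta/\Gamma$ with connected fibers. It is not isotrivial, because $\B_W$ is not the bidisk. This proves Theorem \ref{dichotomy}(a).

By \cite[Theorem 2]{GR1}, the total space of a Kodaira fibration can be defined over $k$ if and only if its base can. Moreover, this property passes in both directions along $S'\to S$ and along the orbifold covering $C\to\mathcal O_W$. Upwards this is Riemann's existence theorem. Downwards one passes to a Galois closure, whose automorphism group is finite and hence defined over $k$; compare \cite[Section 5]{GR2}. This proves Theorem \ref{arith} in the discrete case.

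\s

(2) ({\bf The dense case})

The bundle $\pi^*T\Delta$ descends to a line bundle $N$ on $S'$, and $d\pi$ gives an exact sequence
$$0\longrightarrow(K_{S'}\otimes N)^{-1}\longrightarrow T_{S'}\longrightarrow N\longrightarrow0.$$
The curvature of $K_{S'}\otimes N$ is $\kappa-\pi^*\omega$, which is positive by Lemma \ref{gap}(a). By Kodaira's vanishing theorem, the first term has $H^1=0$.

The adjoint action of $\Gamma$ on $\g$ defines a polarized real variation of Hodge structure $\mathbb V$ of weight $2$ on $S'$, with period map $\pi$ and Hodge bundles $N^{-1},\mathcal O,N$. By Deligne's theorem \cite[Section 2]{Zuc}, $H^1(S',\mathbb V)$ has a real Hodge structure of weight $3$, whose components are the hypercohomology groups of the graded pieces of the de Rham complex. In particular
$$H^{0,3}=H^1(S',N),\qquad H^{3,0}=H^0\big(S',\ker(N^{-1}\otimes\Omega^1\to\Omega^2)\big)=H^0(S',N^{-2}),$$
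and these spaces have the same dimension.

Suppose that $N^{-2}$ has a non-zero section, with divisor $D$. The class of $D$ is a positive multiple of that of $\pi^*\omega$. Hence $\int_D\kappa>0$ and $\int_D\pi^*\omega=0$. So the preimage of $D$ in $\B_W$ is a non-empty, locally finite union of fibers. It projects to a closed discrete $\Gamma$-invariant subset of $\Delta$, which is impossible when $\Gamma$ is dense.

Thus $H^1(S',N)=0$. Hence $H^1(S',T_{S'})=0$, and so $H^1(S,T_S)=0$. This proves Theorem \ref{dichotomy}(b).

Finally, spread $S$ out to a smooth projective family defined over $\overline{\mathbb Q}$. The fibers near $S$ are isomorphic to $S$, by rigidity, and the $\overline{\mathbb Q}$-points of the base are dense in the classical topology. So $S$ is arithmetic, and the proof of Theorem \ref{arith} is complete.

\section{Proof of Theorem \ref{foliation}}\label{s7}

(1) Assume (a). As above, $K_S$ is ample. If the motion is non-trivial, the fibers of $\pi$ foliate the cover $S'$ of Section \ref{s6}. If it is trivial, a subgroup of index at most two of the covering group preserves each factor of the bidisk. In both cases (b) holds.

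\s

(2) Assume (b), and replace $S$ by the cover. By Brunella \cite{Bru}, a non-singular foliation on a surface of general type is of one of two kinds. Either it is a fibration, possibly with multiple fibers, or it is transversely hyperbolic and lifts to a fibration in disks of the universal cover $\tilde S$ over $\Delta$. In the first case the conormal bundle $N^{-1}$ is the pull-back of the canonical bundle of the base orbifold. Since $K_S\cdot N^{-1}=c_2(S)>0$, this orbifold is hyperbolic.

So in both cases there is a holomorphic submersion $\pi:\tilde S\to\Delta$, equivariant for a homomorphism $\pi_1(S)\to\Aut(\Delta)$, whose fibers cover hyperbolic leaves. Choose a Hermitian metric on $S$, and let $v$ be the lift of $\partial/\partial t$ orthogonal to the fibers. Since $S$ is compact, this connection is complete, with bounds that are uniform along each fiber. Thus $\pi$ is a smooth bundle, and its fibers are disks. We identify the fiber over $0$ with $\Delta$. The rest is a simultaneous uniformization argument in the manner of \cite{Bers} and \cite{EF}.

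Parallel transport $\Phi_\gamma$ along a path $\gamma$ from $0$ to $t$ is quasiconformal. Extend its Beltrami coefficient $\mu_\gamma$ by zero, and let $w^\gamma(z)=z+O(1/z)$ be the corresponding solution. If $\gamma'$ has the same endpoints, a homotopy between the two paths shows that $\Phi_{\gamma'}^{-1}\Phi_\gamma$ moves points a bounded hyperbolic distance. So this map is the identity on $\mathbb S^1$. By uniqueness of the normalized solution, both
$$W(t,\cdot):=w^\gamma|_{\mathbb S^1}\qquad\text{and}\qquad\Psi_t:=w^\gamma\circ\Phi_\gamma^{-1}$$
depend only on $t$. The map $\Psi_t$ sends $\pi^{-1}(t)$ conformally onto the interior of the curve $W(t,\mathbb S^1)$.

Fix a path $\gamma$ ending at $t_0$, and let $\gamma_t$ be $\gamma$ followed by the segment from $t_0$ to $t$. Transport along this segment has Beltrami coefficient $(t-t_0)\bar\partial v+O(|t-t_0|^2)$ in $L^\infty$, where $\bar\partial$ is taken along the fiber. Hence
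$$\mu_{\gamma_t}=\mu_\gamma+(t-t_0)\nu+O(|t-t_0|^2)$$
for some $\nu\in L^\infty$. By \cite{AB}, $w^{\gamma_t}(z)$ is complex differentiable in $t$ at $t_0$. As $t_0$ is arbitrary, $W$ is a holomorphic motion of the circle.

The function $\Psi=(\Psi_t)$ is continuous on $\tilde S$ and holomorphic on the fibers. It is also complex differentiable at $t_0$ along $t\mapsto\Phi_{\gamma_t}(z)$, whose tangent plane there is a complex line transverse to the fiber. So $\Psi$ is holomorphic, and $(\pi,\Psi)$ is an isomorphism from $\tilde S$ onto $\B_W$. This proves (a).

\begin{thebibliography}{99}

\bibitem{AB} L. Ahlfors and L. Bers, {\it Riemann's mapping theorem for variable metrics}, Ann. of Math. 72 (1960).

\bibitem{BP} E. Berkson and H. Porta, {\it Semigroups of analytic functions and composition operators}, Michigan Math. J. 25 (1978).

\bibitem{Bers} L. Bers, {\it Uniformization, moduli, and Kleinian groups}, Bull. London Math. Soc. 4 (1972).

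\bibitem{BR} L. Bers and H. L. Royden, {\it Holomorphic families of injections}, Acta Math. 157 (1986).

\bibitem{Bru} M. Brunella, {\it Feuilletages holomorphes sur les surfaces complexes compactes}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997), 569--594.

\bibitem{EF} C. J. Earle and R. S. Fowler, {\it Holomorphic families of open Riemann surfaces}, Math. Ann. 270 (1985).

\bibitem{Fra} S. Frankel, {\it Complex geometry of convex domains that cover varieties}, Acta Math. 163 (1989).

\bibitem{GS} H. Gaussier and H. Seshadri, {\it Holomorphic motions and complex geometry}, arXiv:1612.05765.

\bibitem{GR1} G. Gonz\'alez-Diez and S. Reyes-Carocca, {\it The arithmeticity of a Kodaira fibration is determined by its universal cover}, arXiv:1609.04685.

\bibitem{GR2} G. Gonz\'alez-Diez and S. Reyes-Carocca, {\it Families of Riemann surfaces, uniformization and arithmeticity}, arXiv:1510.03738.

\bibitem{Gri} P. A. Griffiths, {\it Complex-analytic properties of certain Zariski open sets on algebraic varieties}, Ann. of Math. 94 (1971).

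\bibitem{KLW} L. Kuai, K. Liu and Y. Wu, {\it Rigidity of complex bounded domains with finite-volume quotients}, arXiv:1801.00459.

\bibitem{MY} N. Mok and S.-T. Yau, {\it Completeness of the K\"ahler-Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions}, Proc. Sympos. Pure Math. 39 (1983).

\bibitem{Nad} A. M. Nadel, {\it Semisimplicity of the group of biholomorphisms of the universal covering of a compact complex manifold with ample canonical bundle}, Ann. of Math. 132 (1990).

\bibitem{Slo} Z. S{\l}odkowski, {\it Holomorphic motions and polynomial hulls}, Proc. Amer. Math. Soc. 111 (1991).

\bibitem{Vee} W. A. Veech, {\it Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent. Math. 97 (1989).

\bibitem{Yau} S.-T. Yau, {\it A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. 100 (1978).

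\bibitem{Zuc} S. Zucker, {\it Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. 109 (1979).

\end{thebibliography}

\end{document}
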